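\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\title[Sharp non-stationary Ergodic Theorem]{A sharp form of the non-stationary Ergodic Theorem \\ for random dynamical systems}
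\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodetski and Kleptsyn proved an Ergodic Theorem, with a Large Deviations estimate, for non-stationary random dynamical systems that forget the initial point uniformly in time. We find necessary and sufficient conditions for each of these conclusions to hold for a system together with its restarts, in which some steps are replaced by random constant maps. For random isometries we obtain criteria that involve no restarts. The main tool is a deviation inequality that holds for every system and is optimal, up to absolute constants, for every rate of forgetting.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact metric space, and let continuous maps $f_1,f_2,\dots$ of $X$ be drawn independently, $f_n$ with law $\mu_n$. A point $x$ then has a random orbit $x_0=x$, $x_n=f_n(x_{n-1})$. If all $\mu_n$ coincide, Breiman's theorem \cite{Br} tells when the time averages of all continuous functions converge almost surely to limits that do not depend on $x$. This happens exactly when the stationary measure is unique.

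If the $\mu_n$ vary, there is usually no stationary measure. Gorodetski and Kleptsyn proposed to use instead the measures $\nu_n=\mu_n*\nu_{n-1}$, where $\nu_0$ is arbitrary and $\mu*\nu$ is the law of $f(x)$ for independent $f\sim\mu$ and $x\sim\nu$. Let $\dist$ be the Wasserstein distance on the space $\mM$ of probability measures on $X$, and put
\begin{equation}\label{eq:rho}
\rho(m):=\sup_{n\ge1}\ \sup_{\nu,\nu'\in\mM}\dist(\mu_{n+m}*\dots*\mu_{n+1}*\nu,\ \mu_{n+m}*\dots*\mu_{n+1}*\nu').
\end{equation}
This sequence is non-increasing, and $\rho(0)=\diam X$. The \emph{Standing Assumption} of \cite{GK} says that $\rho(m)\to0$.

\begin{theorem}[{\cite[Theorem 3.1]{GK}}]\label{t:GK}
Under the Standing Assumption, for all $\varphi\in C(X)$ and $x\in X$ the averages $\frac1N\sum_{k=1}^N\bigl(\varphi(x_k)-\int\varphi\,d\nu_k\bigr)$ tend to zero almost surely. For each $\eps>0$, the probability that their absolute value exceeds $\eps$ is exponentially small in $N$, uniformly in $x$.
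\end{theorem}

The Standing Assumption is not necessary, even for stationary systems. On the other hand, \cite[Example 6.2]{GK} shows that the theorem fails if forgetting takes too long. In this paper we determine how much forgetting is needed, and which deviation bound it gives.

The answer depends on a single quantity: the number $\kappa_N(\eps)$ of times one has to move the orbit by hand to change the expected sum of $N$ terms by $\eps N$. Almost sure convergence corresponds to the condition $\sum_j\exp(-\kappa_{2^j}(\eps))<\infty$, and exponential estimates correspond to linear growth of $\kappa_N(\eps)$. Theorem~\ref{t:main} states the precise sense in which these conditions are necessary and sufficient. It follows, for instance, that the Standing Assumption is needed only after averaging in time and only at most moments. For almost sure convergence the forgetting time may grow as $o(n/\log\log n)$, but not as $cn/\log\log n$. We also find the optimal deviation bound in Theorem~\ref{t:GK} for every sequence $\rho$.

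Let us describe the closest earlier work. Monakov \cite{Mo1,Mo2} proved the Ergodic Theorem for non-stationary random isometries under non-degeneracy assumptions. Sufficient conditions for the strong law for non-homogeneous Markov chains go back at least to Rosenblatt-Roth \cite{RR}; a recent result, under drift and Doeblin conditions, is due to Lau and Yano \cite{LY}. For homogeneous chains, Hoeffding-type inequalities were obtained in \cite{SS,CGSS,Sa}; they give exponential decay when the distances between the images are summable. For bounded stationary sequences, Peligrad, Utev and Wu \cite{PUW} proved an exponential inequality under a weaker condition of Maxwell--Woodroofe type \cite{MW}. Non-stationary $L^2$ estimates of that type are in \cite{MPU}. Finally, our series condition has the form of Prokhorov's criterion \cite{Pr} for independent variables.

\section{Preliminaries}

A \emph{system} is an arbitrary sequence $(\mu_n)_{n\ge1}$ of Borel probability measures on $C(X,X)$. \emph{Test functions} are Borel functions $\varphi_k:X\to[0,1]$, $k\ge1$. Up to an affine change, this includes a single continuous function $\varphi$. Given $x\in X$ and $\nu_0\in\mM$, put
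\[
D_N:=\sum_{k=1}^N\Bigl(\varphi_k(x_k)-\int\varphi_k\,d\nu_k\Bigr).
\]
We say that the \emph{weak law} (respectively, the \emph{strong law}) holds if $D_N/N\to0$ in probability (respectively, almost surely) for all $x$ and $\nu_0$. Let $0<b_N\le N$ and $b_N\to\infty$. The \emph{Large Deviations estimate with speed $b_N$} holds if for each $\eps>0$ there are $C,\delta>0$ such that
\[
\Prob(|D_N|>\eps N)\le Ce^{-\delta b_N}\qquad\text{for all } N,\ x,\ \nu_0.
\]
Theorem~\ref{t:GK} asserts the strong law and the estimate with speed $N$.

For $a\le k$ let $P_{a,k}(x,\cdot):=\mu_k*\dots*\mu_{a+1}*\delta_x$, and let $P_{a,k}g(x)$ be the integral of $g$ against this measure. Write $\osc g=\sup g-\inf g$. Intervals of time consist of integers, and $a(I)$ is the left endpoint of $I$. The function
\[
u_I:=\sum_{k\in I}P_{a(I),k}\varphi_k
\]
is the expected sum over $I$, given the position at time $a(I)$. If $I$ is partitioned into intervals $J$, then
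\begin{equation}\label{eq:split}
u_I=\sum_J P_{a(I),a(J)}u_J.
\end{equation}

\begin{defi}
Put $\Delta(I):=\osc u_I$. Let $V_N(s)$ be the maximum of $\sum_I\Delta(I)$ over all families of at most $s$ disjoint intervals in $[1,N]$, and let
\[
\kappa_N(\eps):=\min\{s\in\N\mid V_N(s)\ge\eps N\},\qquad \min\varnothing=\infty.
\]
\end{defi}

\begin{defi}
A system $(\mu_n')$ is a \emph{restart} of $(\mu_n)$ if for each $n$ either $\mu_n'=\mu_n$ or $\mu_n'$ is supported on constant maps. The three laws for a restart refer to its own measures $\nu_n'=\mu_n'*\nu_{n-1}'$.
\end{defi}

Every system is a restart of itself. Restarting only helps to forget: each distance in \eqref{eq:rho} is either unchanged or becomes zero. In particular, Theorem~\ref{t:GK} applies to all restarts of any system to which it applies.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(a)] $\Delta(I)\le|I|$, and $\Delta(I\cup J)\le\Delta(I)+\Delta(J)$ for adjacent intervals.
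\item[(b)] $\kappa_N(\eps)\ge L(\kappa_N(\eps/L)-1)$ for each $L\in\N$.
\item[(c)] $\kappa_N(\eps)\ge\kappa_M(\eps/2)$ if $M/2\le N\le M$.
\item[(d)] Passing to a restart does not decrease $\kappa_N(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging does not increase the oscillation, so (a) follows from the definition and \eqref{eq:split}. Among $s$ intervals, the $\lceil s/L\rceil$ with the largest $\Delta$ carry at least $1/L$ of the sum; this gives (b). Part (c) follows from $V_N\le V_M$. For (d), let $I=[a,b]$, and let $c$ be the first moment in $(a,b]$ at which the system was changed. The orbit from time $c$ on does not depend on $x_a$, so the new value of $\Delta(I)$ is the old value of $\Delta([a,c-1])$. If there is no such $c$, the value is unchanged. Hence $V_N$ does not increase.
\end{proof}

If the $\varphi_k$ are equicontinuous, then for each $\gamma>0$ there is $L$ such that every $\varphi_k$ is uniformly $\gamma$-close to an $L$-Lipschitz function. Thus
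\begin{equation}\label{eq:lip}
\Bigl|\int\varphi_k\,d\nu-\int\varphi_k\,d\nu'\Bigr|\le L\dist(\nu,\nu')+2\gamma.
\end{equation}
We will also use the following obvious bound, valid for $q>0$:
\begin{equation}\label{eq:rev}
Z\le N\ \text{ and }\ \E Z\ge2qN\quad\Longrightarrow\quad\Prob(Z>qN)\ge q.
\end{equation}

\section{Statement of the main results}

\begin{theorem}\label{t:main}
Consider any system and any test functions.
\begin{enumerate}
\item[(i)] The weak law holds for the system and all its restarts if and only if
\[
\forall\eps>0\qquad\kappa_N(\eps)\to\infty.\tag{W}
\]
\item[(ii)] The strong law holds for the system and all its restarts if and only if
\[
\forall\eps>0\qquad\sum_{j=1}^\infty\exp\bigl(-\kappa_{2^j}(\eps)\bigr)<\infty.\tag{S}
\]
\item[(iii)] The Large Deviations estimate with speed $b_N$ holds for the system and all its restarts if and only if
\[
\forall\eps>0\qquad\liminf_{N\to\infty}\kappa_N(\eps)/b_N>0.\tag{L}
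\]
\end{enumerate}
If one of these conditions fails, the corresponding law fails for a restart that differs from the system only on a set of moments of zero density.
\end{theorem}

\begin{remark}
Any hypothesis that consists of upper bounds on the distances between images of measures is inherited by restarts. So if such a hypothesis implies one of the three laws, it implies our condition for that law. For a single general system our conditions are only sufficient. Example~\ref{ex:restart} shows that no condition on these distances, or on $\Delta$, can be both necessary and sufficient there.
\end{remark}

For a natural class of systems the restarts can be removed. Normalize the metric so that $\diam X\le1$, and define $V_N^*$ and $\kappa_N^*$ as above, with $\Delta$ replaced by
\[
\Delta^*(I):=\sup_{x,y\in X}\sum_{k\in I}\dist\bigl(P_{a(I),k}(x,\cdot),P_{a(I),k}(y,\cdot)\bigr).
\]
By Kantorovich duality, $\Delta^*(I)$ is the supremum of $\Delta(I)$ over $1$-Lipschitz test functions. In particular, it satisfies Lemma~\ref{l:basic}(a).

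\begin{theorem}\label{t:iso}
Suppose that all the maps are $1$-Lipschitz, and that for some $\lambda_0\in\mM$ the measures $\lambda_n=\mu_n*\lambda_{n-1}$ satisfy
\begin{equation}\label{eq:spread}
\forall r>0\qquad\inf_{n,\,z}\lambda_n(\{y\mid d(y,z)<r\})>0.
\end{equation}
Then each of the three laws holds for the system itself, for all equicontinuous sequences of test functions, if and only if $\kappa^*$ satisfies the corresponding condition \textup{(W)}, \textup{(S)} or \textup{(L)}.
\end{theorem}

This applies to \emph{every} system of random isometries. Indeed, the isometry group of $X$ is compact, and averaging a fully supported measure over it gives an invariant $\lambda_0$ satisfying \eqref{eq:spread}. It also applies to finite Markov chains whose marginals are bounded away from zero.

Sufficiency in both theorems comes from the following inequality, which makes no assumption on the system.

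\begin{theorem}\label{t:dev}
For any bounded Borel functions $\varphi_k$, any $x$, $\nu_0$, and any $N,t\in\N$,
\begin{equation}\label{eq:dev}
\Prob\Bigl(|D_N|>\sqrt2\,\sum_{i=0}^\infty2^{-i}\,V_N(4^it)\Bigr)\le2e^{-t}.
\end{equation}
If $0\le\varphi_k\le1$, then for every $\eps>0$
\begin{equation}\label{eq:kappa}
\Prob(|D_N|>\eps N)\le6\exp\Bigl(-\frac{\eps^2}{36}\,\kappa_N(\eps/6)\Bigr).
\end{equation}
\end{theorem}

Under the Standing Assumption, \eqref{eq:dev} gives the best possible bound. For integers $1\le t\le N$ put
\[
B(N,t):=\sqrt{Nt}\,\sum_{j=1}^{\lfloor N/t\rfloor}\frac{\rho(j-1)}{\sqrt j}.
\]

\begin{theorem}\label{t:rate}
\begin{enumerate}
\item[(a)] Under the Standing Assumption, for any real $1$-Lipschitz functions $\varphi_k$ one has $\Prob(|D_N|>12B(N,t))\le2e^{-t}$.
\item[(b)] There is an absolute constant $c>0$ with the following property. Every positive non-increasing sequence tending to zero is the sequence \eqref{eq:rho} of a system for which, with suitable $x$, $\nu_0=\delta_x$ and a $1$-Lipschitz function $\varphi$,
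\[
\Prob\bigl(D_N\ge B(N,t)/100\bigr)\ge ce^{-t}\qquad\text{for all }1\le t\le N.
\]
\end{enumerate}
\end{theorem}

For example, let $\rho(m)\asymp m^{-\alpha}$. As $\eps\to0$, the best exponent $\delta$ that Theorem~\ref{t:GK} can guarantee for Lipschitz functions has order $\eps^{1/\alpha}$ if $\alpha<\frac12$, order $\eps^2/\log^2\eps$ if $\alpha=\frac12$, and order $\eps^2$ if $\alpha>\frac12$.

\begin{remark}
The proof of Theorem~\ref{t:dev} combines Marton's entropy method \cite{Ma} with a multiscale decomposition in the spirit of Peligrad and Utev \cite{PU}. The difference is that time is cut according to the entropy spent, and not into blocks of equal length. For stationary sequences, Theorem~\ref{t:rate}(a) is essentially a truncated form of the inequality of \cite{PUW}.
\end{remark}

\section{Examples of applicability}

\subsection{Non-stationary unique ergodicity}

For the speed of Theorem~\ref{t:GK}, our condition takes a simple form.

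\begin{prop}\label{p:mean}
Condition \textup{(L)} with $b_N=N$ is equivalent to
\begin{equation}\label{eq:mean}
\inf_{m\in\N}\ \limsup_{N\to\infty}\ \frac1{N}\sum_{n=1}^N\frac{\Delta([n,n+m-1])}{m}=0.
\end{equation}
\end{prop}

\begin{proof}
Cut an interval $I$ into blocks of length $m$ and at most two shorter pieces. Apply Lemma~\ref{l:basic}(a) and average over the $m$ possible positions of the blocks. Summing over at most $s$ disjoint intervals gives
\[
V_N(s)\le2ms+\frac1m\sum_{n=1}^N\Delta([n,n+m-1]).
\]
So \eqref{eq:mean} implies $\kappa_N(\eps)\ge\eps N/(4m)$ for a suitable $m$ and all large $N$.

Conversely, grouping the values of $n$ by their residues modulo $m$, we get
\[
\frac1m\sum_{n=1}^N\Delta([n,n+m-1])\le V_{N+m}(\lceil N/m\rceil).
\]
If $1/m<\liminf\kappa_N(\eps)/N$, the right side is less than $\eps(N+m)$ for large $N$.
\end{proof}

\begin{coro}\label{c:cesaro}
Suppose that for each $\delta>0$ there is $m$ such that, for all $n$ outside a set of upper density at most $\delta$,
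\[
\forall x,y\in X\qquad\dist\Bigl(\frac1m\sum_{i=0}^{m-1}P_{n,n+i}(x,\cdot),\ \frac1m\sum_{i=0}^{m-1}P_{n,n+i}(y,\cdot)\Bigr)<\delta.
\]
Then both conclusions of Theorem~\ref{t:GK} hold.
\end{coro}

\begin{proof}
By \eqref{eq:lip}, the upper limit in \eqref{eq:mean} is at most $L\delta+2\gamma+\delta$. Hence (L) holds with $b_N=N$, and this implies (S).
\end{proof}

This hypothesis follows from the Standing Assumption, and for a stationary system it is equivalent to unique ergodicity. The objection to time averaging in \cite[Example 6.3]{GK} does not apply, since the test function here is fixed.

\subsection{Slow forgetting}

\begin{coro}\label{c:slow}
Suppose that for each $\delta>0$ there are positive integers $m(\delta,n)=o(n/\log\log n)$ such that
\[
\dist\bigl(P_{n,n+m}(x,\cdot),P_{n,n+m}(y,\cdot)\bigr)<\delta\qquad\text{for all }x,y\in X,\ m\ge m(\delta,n).
\]
Then the strong law holds for every equicontinuous sequence of test functions.
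\end{coro}

\begin{proof}
Choose $\gamma$ and then $\delta$ so that $L\delta+2\gamma\le\eps/2$ in \eqref{eq:lip}. Let $m_N=\max_{n\le N}m(\delta,n)$. Then $V_N(s)\le sm_N+\eps N/2$, so $\kappa_N(\eps)\ge\eps N/(2m_N)$. Thus $\kappa_{2^j}(\eps)/\log j\to\infty$, and (S) holds.
\end{proof}

Example~\ref{ex:loglog} shows that the growth condition is sharp.

\subsection{Compact families of distributions}

In applications the $\mu_n$ are often arbitrary elements of a weakly compact set $\bK$ of measures. In this setting the three laws are equivalent, and no restarts are involved.

\begin{prop}
Let $\varphi:X\to[0,1]$ be continuous. The following are equivalent:
\begin{enumerate}
\item[(a)] the weak law holds for every system in $\bK^\N$;
\item[(b)] $\Delta(I)/|I|\to0$ as $|I|\to\infty$, uniformly over intervals and systems in $\bK^\N$;
\item[(c)] the Large Deviations estimate with speed $N$ holds uniformly over $\bK^\N$.
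\end{enumerate}
\end{prop}

\begin{proof}
Assume (a). On the compact space $\bK^\N\times\mM\times\mM$ consider the continuous map
\[
(\mu_1,\mu_2,\dots;\nu,\nu')\mapsto(\mu_2,\mu_3,\dots;\mu_1*\nu,\mu_1*\nu')
\]
and the continuous function $g=\int\varphi\,d\nu-\int\varphi\,d\nu'$. Taking expectations in the weak law, we see that the time averages of $g$ tend to zero at every point. So $g$ has zero integral against every invariant measure. By the Krylov--Bogolyubov argument, its time averages then tend to zero uniformly, which is (b).

Given (b), for each $\eps$ there is $m$ such that always $\Delta(I)\le m+\eps|I|/2$. Hence $\kappa_N(\eps)\ge\eps N/(2m)$, and \eqref{eq:kappa} gives (c). Clearly, (c) implies (a).
\end{proof}

\section{Proofs of the main results}

We prove the deviation inequality first, and then derive the three other theorems.

\subsection{Proof of Theorem~\ref{t:dev}}

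Let $R$ be the threshold in \eqref{eq:dev}, and let $\mF_k=\sigma(x_1,\dots,x_k)$. Take an event $A\in\mF_N$ with $\Prob(A)>e^{-t}$, and let $\Q=\Prob(\,\cdot\mid A)$. We will show that
\begin{equation}\label{eq:goal}
|\E_\Q D_N|\le R.
\end{equation}
This proves \eqref{eq:dev}, because \eqref{eq:goal} is false for the events $\{D_N>R\}$ and $\{D_N<-R\}$.

The density of $\Q$ on $\mF_k$ is the martingale $\Lambda_k=\Prob(A\mid\mF_k)/\Prob(A)$. By Jensen's inequality, the relative entropies $H_k:=\E_\Q\log\Lambda_k$ satisfy
\[
0\le H_1\le\dots\le H_N=-\log\Prob(A)<t.
\]

\begin{lemma}\label{l:pinsker}
For $1\le a\le b\le N$ and any bounded Borel function $g$,
\[
\bigl|\E_\Q\,g(x_b)-\E_\Q\,(P_{a,b}g)(x_a)\bigr|\le\osc g\cdot\sqrt{(H_b-H_a)/2}.
\]
\end{lemma}

\begin{proof}
Given $\mF_a$, the law of $(x_{a+1},\dots,x_b)$ under $\Q$ has density $\Lambda_b/\Lambda_a$ with respect to its law under $\Prob$. The relative entropy of these conditional laws is $h=\E_\Q(\log(\Lambda_b/\Lambda_a)\mid\mF_a)$, and $\E_\Q h=H_b-H_a$. By Pinsker's inequality, they differ by at most $\sqrt{h/2}$ on every event. Using the Markov property of $\Prob$, we get
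\[
\bigl|\E_\Q(g(x_b)\mid\mF_a)-(P_{a,b}g)(x_a)\bigr|\le\osc g\cdot\sqrt{h/2}.
\]
Now integrate and use the concavity of the square root.
\end{proof}

For $i\ge0$, let $\pi_i$ be the partition of $[1,N]$ into the level sets of $k\mapsto\lfloor4^iH_k\rfloor$. It consists of at most $4^it$ intervals, on each of which $H_k$ varies by less than $4^{-i}$. Moreover, $\pi_{i+1}$ refines $\pi_i$. Put
\[
M_i:=\sum_{I\in\pi_i}\E_\Q\,u_I(x_{a(I)}).
\]
Since $\sum_{k\in I}\int\varphi_k\,d\nu_k=\int u_I\,d\nu_{a(I)}$, we have
\begin{equation}\label{eq:M0}
\Bigl|M_0-\sum_{k=1}^N\int\varphi_k\,d\nu_k\Bigr|\le\sum_{I\in\pi_0}\Delta(I)\le V_N(t).
\end{equation}
Next, by \eqref{eq:split},
\[
M_{i+1}-M_i=\sum_{I\in\pi_i}\ \sum_{J\in\pi_{i+1},\,J\subset I}\Bigl(\E_\Q\,u_J(x_{a(J)})-\E_\Q\,(P_{a(I),a(J)}u_J)(x_{a(I)})\Bigr).
\]
Here $H_{a(J)}-H_{a(I)}<4^{-i}$, so Lemma~\ref{l:pinsker} gives
\begin{equation}\label{eq:Mi}
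|M_{i+1}-M_i|\le\frac{2^{-i}}{\sqrt2}\sum_{J\in\pi_{i+1}}\Delta(J)\le\sqrt2\cdot2^{-(i+1)}V_N(4^{i+1}t).
\end{equation}
Finally, for large $i$ the function $H_k$ is constant on each interval of $\pi_i$. Lemma~\ref{l:pinsker}, applied to each $\varphi_k$, then shows that $M_i=\E_\Q\sum_{k=1}^N\varphi_k(x_k)$. Adding \eqref{eq:M0} and all the inequalities \eqref{eq:Mi}, we obtain \eqref{eq:goal}.

To prove \eqref{eq:kappa}, we may assume that $\eps<1$. Write $\kappa=\kappa_N(\eps/6)$, and choose $\ell$ with $\eps/6<2^{-\ell}\le\eps/3$. Recall that $V_N\le N$. If $4^\ell t<\kappa$, then
\[
R\le\sqrt2\,\bigl(2V_N(4^\ell t)+2^{-\ell}N\bigr)\le\tfrac{2\sqrt2}{3}\,\eps N<\eps N.
\]
If $\kappa=\infty$, let $t\to\infty$. Otherwise the largest such integer $t$ is at least $\eps^2\kappa/36-1$, and \eqref{eq:kappa} follows from \eqref{eq:dev} and $2e<6$. (For $t=0$ the bound $2e^{-t}$ is trivial.)\qed

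\subsection{Proof of Theorem~\ref{t:main}}

\emph{Sufficiency.} By Lemma~\ref{l:basic}(d), it is enough to treat the system itself. Parts (i) and (iii) are immediate from \eqref{eq:kappa}.

Assume (S). Fix $\eps>0$ and an integer $L\ge36/\eps^2$. For $2^{j-1}<N\le2^j$, inequality \eqref{eq:kappa} and Lemma~\ref{l:basic}(b),(c) give
\[
\Prob(|D_N|>\eps N)\le6\exp\bigl(1-\kappa_{2^j}(\eps/(12L))\bigr).
\]
The sequence $n_i=\lceil(1+\eps)^i\rceil$ has a bounded number of terms in each such range. By the Borel--Cantelli Lemma, almost surely $|D_{n_i}|\le\eps n_i$ for all large $i$. As $|D_{N+1}-D_N|\le1$, it follows that $\limsup|D_N|/N\le2\eps$. This proves the strong law.

\emph{Necessity.} We first place the intervals that violate the condition in disjoint windows.

\begin{lemma}\label{l:windows}
Suppose that \textup{(W)}, \textup{(S)} or \textup{(L)} fails. Then there are $\eps\in(0,1]$, pairwise disjoint windows $W_j=(\eps N_j/4,N_j]\cap\Z$ with $N_{j-1}\le\eps N_j/4$, and families $\mI_j$ of $s_j=o(N_j)$ disjoint intervals in $W_j$, such that
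\[
\sum_{I\in\mI_j}\Delta(I)\ge\tfrac34\,\eps N_j
\]
and, respectively,
\[
\sup_js_j<\infty,\qquad\sum_j2^{-s_j}=\infty,\qquad\text{or}\qquad s_j=o(b_{N_j}).
\]
In the first and third cases one can also have $N_{j-1}=o(N_j)$. The same holds for $\kappa^*$ and $\Delta^*$.
\end{lemma}

\begin{proof}
Take $\eps$ for which the condition fails; then $\eps\le1$, since $V_N\le N$. For (W) and (L), take a sufficiently sparse sequence $N_j$ along which $\kappa_N(\eps)$ is bounded, or is $o(b_N)$. For (S), discard the indices $i$ with $\kappa_{2^i}(\eps)>i$, which contribute a convergent series. Choose $L$ with $2^{-L}\le\eps/4$, and a residue class modulo $L$ on which the remaining series diverges. Let $N_j$ be the corresponding numbers $2^i$.

In each case there are at most $\kappa_{N_j}(\eps)$ disjoint intervals in $[1,N_j]$ with $\sum\Delta(I)\ge\eps N_j$. Intersect them with $W_j$. By Lemma~\ref{l:basic}(a), the sum decreases by at most $\eps N_j/4$.
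\end{proof}

Choose points $y_I,z_I\in X$ so that
\[
\sum_{I\in\mI_j}\bigl(u_I(y_I)-u_I(z_I)\bigr)\ge\eps N_j/2.
\]
The intervals of $\mI_j$ and the gaps they leave partition $W_j$ into at most $2s_j+1$ pieces. Restart the system at the left endpoint of each piece. For a gap, use any fixed constant map. For $I\in\mI_j$, use the constant maps with values $y_I$ and $z_I$, each with probability $\frac12$. Since $s_j=o(N_j)$ and the $N_j$ grow at least geometrically, these moments have zero density.

Consider the new system with $\nu_0=\delta_x$, so that all the terms of $D_N$ are centered. Let $Y_j$ be the part of $D_{N_j}$ that comes from $k\in W_j$. It depends only on the maps $f_n$ with $n\in W_j$, so the $Y_j$ are independent.

Let $A_j$ be the event that $y_I$ is chosen for every $I\in\mI_j$. Its probability is $2^{-s_j}$. Conditioning on $A_j$ raises the expected sum over $I$ by $\frac12(u_I(y_I)-u_I(z_I))$, and it affects neither the gaps nor the moments before $W_j$. So both $Y_j$ and $D_{N_j}$ have conditional expectation at least $\eps N_j/4$. By \eqref{eq:rev},
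\[
\Prob(Y_j>\eps N_j/8)\ge\frac\eps8\,2^{-s_j},\qquad\Prob(D_{N_j}>\eps N_j/8)\ge\frac\eps8\,2^{-s_j}.
\]
If $s_j$ is bounded, the second inequality rules out the weak law. If $s_j=o(b_{N_j})$, it rules out the Large Deviations estimate. If $\sum2^{-s_j}=\infty$, the first inequality and the second Borel--Cantelli Lemma show that almost surely $Y_j>\eps N_j/8$ for infinitely many $j$. This rules out the strong law.\qed

\subsection{Proof of Theorem~\ref{t:iso}}

For equicontinuous test functions, \eqref{eq:lip} with $\gamma=\eps/4$ gives $V_N(s)\le LV_N^*(s)+\eps N/2$. Hence $\kappa_N(\eps)\ge\kappa_N^*(\eps/(2L))$, and sufficiency follows from Theorem~\ref{t:main}.

Suppose now that one of the conditions fails for $\kappa^*$, and apply Lemma~\ref{l:windows}. On each $I\in\mI_j$ choose $1$-Lipschitz test functions with $\Delta(I)\ge\frac23\Delta^*(I)$. Put $\varphi_k=0$ at all other moments. Take $\nu_0=\lambda_0$, and let $x$ be random with law $\lambda_0$, independent of the maps. It suffices to show that the law in question fails in this setting, since each of the three laws survives integration over $x$.

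Let $D_I$ be the centered sum over $I$, and let $p$ be the infimum in \eqref{eq:spread} for $r=\eps/16$. Suppose that $\Delta(I)\ge\eps|I|/4$. The function $u_I$ is $|I|$-Lipschitz, and at some point $z$ it differs from $\int u_I\,d\lambda_{a(I)}$ by at least $\Delta(I)/2$. On the ball of radius $\eps/16$ around $z$, the difference is therefore at least $\Delta(I)/4$. Conditioning on $x_{a(I)}$, we get
\[
\E|D_I|\ge p\,\Delta(I)/4.
\]
The other intervals contribute at most $\eps N_j/4$ to the sum $\sum_{I\in\mI_j}\Delta(I)\ge\eps N_j/2$. So $Z_j:=\sum_{I\in\mI_j}|D_I|$ satisfies $\E Z_j\ge2qN_j$, where $q=p\eps/32$. By \eqref{eq:rev}, the event $E_j=\{Z_j>qN_j\}$ has probability at least $q$.

Next, take independent fair signs $\sigma_I$, independent of the orbit. Replace $\varphi_k$ by $1-\varphi_k$ on each $I$ with $\sigma_I=-1$. The centered sum over $W_j$ becomes $Y_j=\sum_{I\in\mI_j}\sigma_ID_I$. Let $A_j$ be the event that $\sigma_I$ is the sign of $D_I$ for all $I\in\mI_j$, zero being counted as positive. Given the orbit, the events $A_j$ are independent and have probabilities $2^{-s_j}$. On $A_j\cap E_j$ we have $Y_j>qN_j$.

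If (W) or (L) fails, fix for each $j$ a choice of signs for which $\Prob(Y_j>qN_j)\ge q2^{-s_j}$. Since $|D_{N_j}-Y_j|\le N_{j-1}=o(N_j)$, the corresponding law fails.

If (S) fails, then $\sum2^{-s_j}=\infty$. The ratios
\[
\sum_{j\le n}2^{-s_j}\mathbf 1_{E_j}\Big/\sum_{j\le n}2^{-s_j}
\]
lie in $[0,1]$ and have expectation at least $q$. By Fatou's Lemma, their upper limit is positive with probability at least $q$. For such orbits $\sum_j2^{-s_j}\mathbf 1_{E_j}=\infty$, so for almost all signs $A_j\cap E_j$ occurs infinitely often. By Fubini's Theorem, there is a deterministic choice of signs for which, with positive probability, $Y_j>qN_j$ infinitely often. The strong law fails for these test functions.\qed

\subsection{Proof of Theorem~\ref{t:rate}}

Put
\[
\theta=\sqrt{t/N},\quad g(j)=\min(1,\theta\sqrt j),\quad w_j=\rho(j-1)-\rho(j),\quad\Gamma=\sum_{j\ge1}w_jg(j).
\]
Summation by parts gives $\Gamma=\sum_{j\ge1}\rho(j-1)(g(j)-g(j-1))$. For $j\le\lfloor N/t\rfloor$, the increment of $g$ lies between $\theta/(2\sqrt j)$ and $\theta/\sqrt j$. The next increment is at most $\theta/\sqrt j$, and all later ones vanish. Hence
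\begin{equation}\label{eq:Gamma}
B(N,t)/2\le N\Gamma\le2B(N,t).
\end{equation}

(a) We have $\Delta(I)\le\sum_{i=0}^{|I|-1}\rho(i)=\sum_jw_j\min(j,|I|)$, and therefore $V_N(s)\le\sum_jw_j\min(js,N)$. For any $v>0$,
\[
\sum_{i\ge0}2^{-i}\min(4^iv^2,1)\le4\min(1,v),
\]
as one sees by splitting the sum where $2^iv$ passes $1$. Apply this with $v=\theta\sqrt j$. The threshold in \eqref{eq:dev} is then at most $4\sqrt2\,N\Gamma\le12B(N,t)$.

(b) Let $X=\{-1,0,1\}^\N$. Put $d(\omega,\omega')=\rho(i)$, where $i$ is the length of the common initial segment of $\omega\ne\omega'$. Let $f_n(\omega)=(\eta_n,\omega_1,\omega_2,\dots)$, where the $\eta_n$ are independent fair signs. After $m$ common steps, any two points are at distance at most $\rho(m)$. If their first coordinates differ, no coupling does better. So the sequence \eqref{eq:rho} is exactly $\rho$. The function
\[
\varphi(\omega)=\frac12\sum_{j\ge1}w_j\sgn(\omega_1+\dots+\omega_j),\qquad\sgn0=0,
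\]
is $1$-Lipschitz, because $\sum_{j>i}w_j=\rho(i)$. Take $x=(0,0,\dots)$ and $\nu_0=\delta_x$. By symmetry, $D_N=\sum_{k=1}^N\varphi(x_k)$.

Let $\Q$ be the measure under which $\eta_1,\dots,\eta_N$ are independent with mean $\theta$. We claim that $T_l=\eta_1+\dots+\eta_l$ satisfies
\begin{equation}\label{eq:sgn}
\E_\Q\sgn T_l\ge g(l)/4\qquad(l\le N).
\end{equation}
If $\theta^2l\le\frac12$, then
\[
\E_\Q\sgn T_l=(1-\theta^2)^{l/2}\,\E\sinh\bigl(|T_l|\operatorname{artanh}\theta\bigr)\ge\frac{\theta}{\sqrt2}\,\E|T_l|\ge\theta\sqrt{l/6}.
\]
The last step uses H\"older's inequality with $\E T_l^2=l$ and $\E T_l^4\le3l^2$. The left side of \eqref{eq:sgn} is non-decreasing in $\theta$, so for larger $\theta$ it is at least $1/\sqrt{12}$. This proves the claim.

The $j$-th term of $\varphi(x_k)$ involves the last $\min(j,k)$ signs, and has non-negative mean under $\Q$. For $k\ge N/2$ we have $g(\min(j,k))\ge g(j)/\sqrt2$. Thus \eqref{eq:sgn} gives
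\[
\E_\Q D_N\ge\frac12\cdot\frac14\cdot\frac N2\cdot\frac{\Gamma}{\sqrt2}\ge\frac{N\Gamma}{24}.
\]
For fixed $j$, the terms at moments $k,k'$ with $|k-k'|\ge j$ are independent under $\Q$. So the sum over $k$ of the $j$-th signs has variance at most $N\min(2j,N)\le2N^2g(j)^2$. By the triangle inequality, the standard deviation of $D_N$ under $\Q$ is at most $N\Gamma$.

By Cantelli's inequality, the event $E=\{D_N\ge N\Gamma/48\}$ has $\Q(E)\ge(1+48^2)^{-1}$. The Cauchy--Schwarz inequality now gives
\[
\Q(E)^2\le\Prob(E)\,\E\Bigl(\frac{d\Q}{d\Prob}\Bigr)^2=\Prob(E)(1+\theta^2)^N\le e^t\,\Prob(E).
\]
Since $N\Gamma/48\ge B(N,t)/100$ by \eqref{eq:Gamma}, the proof is complete.\qed

\section{Concluding remarks}

\subsection{General phase spaces}

The proofs of Theorems~\ref{t:main} and~\ref{t:dev} use neither compactness nor continuity. They apply to any Markov chain whose state at time $n$ lies in a standard Borel space $X_n$. A restart then replaces some of the transition kernels by kernels that do not depend on the starting point. In particular, the phase space may change with time, as in \cite[Section 6.1]{GK}.

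\subsection{Counter-examples: what cannot be improved}

We first show that restarts cannot be dropped from Theorem~\ref{t:main} in general.

\begin{example}\label{ex:restart}
Let $X=\{0,1\}$, $\varphi(x)=x$, and $f_n=\mathrm{id}$ for $n\ge2$. If $f_1\equiv0$, then $D_N=0$. If $f_1$ is one of the two constant maps with equal probabilities, then $|D_N|=N/2$. The two systems have the same numbers $\Delta(I)$ and the same distances between images of measures. Yet all three laws hold for the first system, and none for the second.
\end{example}

Now keep the same $X$ and $\varphi$, and let $f_n$ be the transposition with probability $p_n\le\frac12$ and the identity otherwise. With a uniform initial point, this is the coin-turning process of Engl\"ander and Volkov \cite{EV}. It includes \cite[Example 6.2]{GK}. Here
\[
\Delta([a,b])=\sum_{k=a}^b\ \prod_{i=a+1}^k(1-2p_i),
\]
and our criterion needs neither restarts nor varying test functions.

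\begin{prop}\label{p:coin}
For the coin-turning process with $p_n\le\frac12$, the frequency of ones tends to $\frac12$ almost surely if and only if \textup{(S)} holds. In particular, this property persists when the $p_n$ are increased within $[0,\frac12]$.
\end{prop}

\begin{proof}
Sufficiency is part of Theorem~\ref{t:main}. Suppose that (S) fails, and apply Lemma~\ref{l:windows}. The process can be realized by redrawing $x_n$ with a fair coin with probability $2p_n$, and keeping the previous value otherwise. The redrawing moments cut time into runs. Given the runs, the values on them are independent and fair.

Call a run marked if it contains $a(I)$ for some $I\in\mI_j$. The expected number of moments of $W_j$ in marked runs is at least $\sum_{I\in\mI_j}\Delta(I)$. By \eqref{eq:rev}, this number exceeds $\eps N_j/4$ with probability at least $\eps/4$. Given the runs, all marked runs carry the value $1$ with probability at least $2^{-s_j}$. Independently, with probability at least $\frac12$, the other runs contribute a non-negative amount to $Y_j=\sum_{k\in W_j}(x_k-\frac12)$. Hence
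\[
\Prob(|Y_j|>\eps N_j/8)\ge\frac\eps8\,2^{-s_j}.
\]
The value $|Y_j|$ depends only on the transpositions made within $W_j$, so these events are independent. Almost surely infinitely many of them occur, and the frequency does not tend to $\frac12$.

The last statement holds because increasing the $p_n$ does not increase $\Delta$.
\end{proof}

\begin{example}\label{ex:loglog}
Fix $c>0$, and let $n_1=16$ and $n_{k+1}=n_k+\lceil cn_k/\log\log n_k\rceil$. Put $p_n=\frac12$ at the moments $n_k$, and $p_n=0$ otherwise. A position at time $n$ is completely forgotten within $(c+o(1))\,n/\log\log n$ steps.

On the other hand, $\Delta([n_k,n_{k+1}-1])=n_{k+1}-n_k$. Using such intervals inside $[N/2,N]$, we get $\kappa_N(\eps)\le(2\eps/c+o(1))\log\log N$ for $\eps<\frac12$. So the series in (S) diverges for small $\eps$, and the strong law fails by Proposition~\ref{p:coin}. Thus $o(n/\log\log n)$ in Corollary~\ref{c:slow} cannot be replaced by $cn/\log\log n$, however small $c$ is. This is the same threshold as in the theory of independent variables \cite{Pr}.
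\end{example}

\end{document}
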